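\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cran}{\overline{\mathsf{R}(A)}}
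\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Change of aperture and $H^\infty$-calculus]
{Two-sided change of aperture in UMD Banach spaces and a short proof
of the $H^\infty$-functional calculus on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, van Neerven and Portal associated UMD-valued Hardy spaces with
a bisectorial operator satisfying off-diagonal bounds. They proved that
these spaces do not depend on the auxiliary function in their definition,
and that the operator has a bounded $H^\infty$-calculus on them. We give a
short proof of this theorem, starting from the definitions of UMD, type and
cotype. One dyadic argument controls both the widening of cones, by type,
and their narrowing, by cotype. Using the two bounds together removes the
need for duality and for case distinctions, and it weakens the decay
hypotheses. The conical Littlewood--Paley inequality in $L^p(\R^n;X)$
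follows without a $T(1)$ theorem.
\end{abstract}


\maketitle

\section{Introduction}

An operator $A$ with a bounded holomorphic functional calculus on
$L^2(\R^n)$ need not have one on $L^p(\R^n)$. When the resolvents of $A$
satisfy off-diagonal estimates, the calculus is restored by replacing the
$L^p$-norm with the conical square function norm
\begin{equation}\label{eq:intro}
 \|f\|_{H^p_{A,\psi}}=\Big(\int_{\R^n}\Big(\iint_{|y-x|<t}
 |\psi(tA)f(y)|^2\frac{\ud y\ud t}{t^{n+1}}\Big)^{p/2}\ud x\Big)^{1/p}.
\end{equation}
This is the approach of Auscher, McIntosh and Russ \cite{AMR}, which is based
on the tent spaces of Coifman, Meyer and Stein \cite{CMS}. Hyt\"onen, van
Neerven and Portal \cite{HNP} carried it over to functions with values in a
UMD space $X$, reading the inner norm in \eqref{eq:intro} as a Gaussian norm.
Their main theorem \cite[Theorem 7.10]{HNP} amounts to the inequality
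\begin{equation}\label{eq:intro2}
 \|\phi(A)f\|_{H^p_{A,\psi}}\lesssim\|\phi\|_\infty\|f\|_{H^p_{A,\eta}},
 \qquad 1<p<\infty,
\end{equation}
under decay conditions which depend on the type $\tau$ and the cotype $q$ of
$L^p(\R^n;X)$. It says both that the Hardy space is independent of $\psi$ and
that $A$ has an $H^\infty$-calculus on it.

The proof in \cite{HNP} first shows that widening the cones by a factor
$\alpha\ge1$ multiplies the norm by at most $C(1+\log\alpha)\alpha^{n/\tau}$.
This uses the vector-valued Stein inequality, Mei's covering lemma, two
rearrangement inequalities from \cite{HMP} and the Kalton--Weis multiplier
theorem. Integral operators on the tent space are then split into two
triangular parts. Each part is estimated both directly and through its
adjoint, which requires the duality of the tent spaces and leads to several
alternative sets of hypotheses. Later, Auscher \cite{Aus} found a simple proof
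of the sharp change of aperture, in both directions, for $X=\CC$. It
interpolates with an identity at $p=2$ which is not available for general $X$.
For UMD spaces, Kemppainen \cite{Kem} gives a short argument with the factor
$\alpha^n$, which does not retain the dependence on $\tau$, and follows
\cite{HNP} in the treatment of integral operators.

In this paper we prove \eqref{eq:intro2} by making use of the fact that
\emph{narrowing} the cones by a factor $\alpha$ gains $\alpha^{-n/q}$, again up
to a logarithm. After the preliminaries in Section~\ref{sect:prelim}, the gain
and the loss are obtained from the same dyadic identity in
Section~\ref{sect:main}, and transferred to cones in Section~\ref{sect:tent}.
In Section~\ref{sect:od} we estimate an operator which moves mass over
distances $2^jt$ by widening the cones, applying its $L^2$-bound, and narrowing
them again. An integral operator is a superposition of such operators and of
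dilations in $t$, and a dilation is one more change of aperture. With
Calder\'on's formula from Section~\ref{sect:calculus}, this gives the theorem
in Section~\ref{sect:hardy}. No result of \cite{HNP} or \cite{HMP} is quoted in
the proof, and Stein's inequality, $\gamma$-boundedness, duality and
interpolation do not enter.

Several of the ideas are borrowed. The martingale transform in
Lemma~\ref{lem:swap} is the device of Bourgain \cite{Bou} and Figiel
\cite{Fig}. We use it as Hyt\"onen does in \cite{Hyt}, where it is also
combined with an average over dyadic systems. Applying type to a sum over
subcubes, and turning off-diagonal bounds into Gaussian estimates by covariance
domination, are ideas from \cite{HNP}. The reduction of \eqref{eq:intro2} to an
integral operator is that of \cite{AMR,HNP}. What we add is the cotype half of
the change of aperture and its use in Section~\ref{sect:od}.

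The argument also gives somewhat more than the original. It suffices that the
order $M$ of the off-diagonal estimates, and the orders $a$ and $b$ of decay of
$\psi$ at $0$ and at $\infty$, satisfy
\[
 M>n\Big(\frac1\tau-\frac1q\Big),\qquad
 a>n\Big(\frac12-\frac1q\Big),\qquad
 b>n\Big(\frac1\tau-\frac12\Big).
\]
Each of the alternative hypotheses in \cite{HNP} implies these; see
Remark~\ref{rem:compare}. For $X=\CC$ and arbitrarily large $M$, the conditions
on $a$ and $b$ are the known ones \cite[Chapter 8]{AE}, and scalar tent space
estimates under decay of low order have recently been obtained by form
domination in \cite{AHLR}. Finally, in Section~\ref{sect:laplace}, which is not
needed for the main theorem, the same tools identify the Hardy space of the
Laplacian with $L^p(\R^n;X)$.

\section{Preliminaries}\label{sect:prelim}

All spaces are complex, and tensor products are algebraic. We write $\e_j$ for
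independent random signs and $\gamma_j$ for independent standard complex
Gaussian variables. The norm $\|\cdot\|_p$ is the $L^p$-norm with respect to
$x\in\R^n$ and all the random variables present.

Let $1<p<\infty$. A Banach space $X$ is \emph{UMD} if there is a constant
$C_{p,X}$ such that changing the signs of some terms in a finite sum of
$X$-valued martingale differences multiplies its $L^p$-norm by at most
$C_{p,X}$. A space $Y$ has \emph{type} $\tau\in[1,2]$ and \emph{cotype}
$q\in[2,\infty]$ if, for all finite sequences in $Y$,
\begin{equation}\label{eq:type}
 \big\|(\|y_j\|)_j\big\|_{\ell^q}\lesssim\E\Big\|\sum_j\e_jy_j\Big\|
 \lesssim\big\|(\|y_j\|)_j\big\|_{\ell^\tau}.
\end{equation}
See \cite{HNVW} for background. The following is in force throughout.

\begin{assumption}\label{as:space}
$H$ is a Hilbert space, $X$ is a UMD space, $1<p<\infty$, and $L^p(\R^n;X)$ has
type $\tau$ and cotype $q$.
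\end{assumption}

Let $\HH$ be any Hilbert space. Write $u\in\HH\otimes X$ as
$\sum_jh_j\otimes\xi_j$ with orthonormal $h_j$, and put
\[
 g_u:=\sum_j\gamma_j\xi_j,\qquad \|u\|_\gamma:=(\E\|g_u\|^p)^{1/p}.
\]
For $\xi^*\in X^*$, the variance of $\operatorname{Re}\lb g_u,\xi^*\rb$ is
$\frac12\|\lb u,\xi^*\rb\|_\HH^2$, so the law of the Gaussian vector $g_u$
depends only on $u$. By the Kahane--Khintchine inequality, $\|\cdot\|_\gamma$ is
equivalent to the $\gamma$-radonifying norm used in \cite{HNP}. We need one
standard property.

\begin{lemma}[Covariance domination]\label{lem:CD}
Let $u\in\HH\otimes X$ and $v\in\HH'\otimes X$. If
$\|\lb u,\xi^*\rb\|\le\|\lb v,\xi^*\rb\|$ for all $\xi^*\in X^*$, then
$\|u\|_\gamma\le\|v\|_\gamma$.
\end{lemma}

\begin{proof}
The vectors $g_v$ and $g_u$ lie in a finite-dimensional space, and the
difference of their covariances is positive semidefinite. Hence $g_v$ has the
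law of $g_u$ plus an independent centred Gaussian vector. Apply Jensen's
inequality.
\end{proof}

\section{Main estimate}\label{sect:main}

Let $\D_k$ consist of the cubes $2^k(i+[0,1)^n)$, $i\in\Z^n$, and let
$\D=\bigcup_{k\in\Z}\D_k$. The side-length of a cube $Q$ is $\ell(Q)$, and
$Q^{(m)}$ is its dyadic ancestor of side-length $2^m\ell(Q)$. Fix an integer
$m\ge1$ and vectors $\xi_Q\in X$, only finitely many of them non-zero. We are
going to compare
\[
 Z:=\sum_{Q\in\D}\e_Q1_Q\xi_Q\qquad\text{and}\qquad
 Z^{(m)}:=\sum_{Q\in\D}\e_Q1_{Q^{(m)}}\xi_Q .
\]
The next lemma is the only step in the proof of the main theorem which uses the
UMD property.

\begin{lemma}\label{lem:swap}
Let $\sigma$ be an involution of $\D$ such that $(\sigma Q)^{(m)}=Q^{(m)}$ for
all $Q$, and let $Z_\sigma:=\sum_Q\e_Q1_{\sigma Q}\xi_Q$. Then
\[
 (mC_{p,X})^{-1}\|Z\|_p\le\|Z_\sigma\|_p\le mC_{p,X}\|Z\|_p .
\]
\end{lemma}

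\begin{proof}
By symmetry it is enough to prove the second inequality. Let $f_k$ and
$f_k^\sigma$ be the parts of $Z$ and $Z_\sigma$ with $Q\in\D_k$. The sets
$Q\cup\sigma Q$, $Q\in\D_k$, form a partition $\mathscr P_k$ of $\R^n$ which is
finer than $\D_{k+m}$ and coarser than $\D_k$. On each of these sets,
$f_k+f_k^\sigma$ is constant and $f_k-f_k^\sigma$ has mean zero.

Freeze the signs $\e_Q$, take new independent signs $\e'_k$, and put
\[
 d_k^\pm:=\tfrac12\e_k'(f_k\pm f_k^\sigma).
\]
Let $\F_k^+$ be the $\sigma$-algebra generated by $(\e'_j)_{j\ge k}$ and
$\mathscr P_k$, and $\F_k^-$ the one generated by $(\e'_j)_{j\ge k}$ and $\D_k$.
Then $\F_{k+m}^-\subseteq\F_k^+\subseteq\F_k^-$, the function $d_k^\pm$ is
$\F_k^\pm$-measurable, and
\[
 \E(d_k^+|\F_{k+m}^-)=0,\qquad \E(d_k^-|\F_k^+)=0,
\]
the first because of the factor $\e_k'$. Thus, as $k$ decreases through a
residue class $I$ modulo $m$, the functions
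$\ldots,d_k^+,d_k^-,d_{k-m}^+,d_{k-m}^-,\ldots$ are martingale differences.
(Only finitely many are non-zero, so we may work on a finite union of large
cubes.) Change the signs of the $d_k^-$ and then integrate over the $\e_Q$,
which absorb the $\e_k'$. This gives
\[
 \Big\|\sum_{k\in I}f_k^\sigma\Big\|_p
 \le C_{p,X}\Big\|\sum_{k\in I}f_k\Big\|_p\le C_{p,X}\|Z\|_p,
\]
where the last step is Jensen's inequality. Now sum over the $m$ classes $I$.
\end{proof}

\begin{proposition}\label{prop:main}
With constants independent of $m$ and of the $\xi_Q$,
\[
 m^{-1}2^{mn/q}\|Z\|_p\lesssim\|Z^{(m)}\|_p\lesssim m\,2^{mn/\tau}\|Z\|_p .
\]
\end{proposition}

\begin{proof}
For each $R\in\D$, label the $2^{mn}$ cubes $Q$ with $Q^{(m)}=R$ by the elements
of the group $G=(\Z/2\Z)^{mn}$. Adding $v\in G$ to all labels defines an
involution $\sigma_v$ as in Lemma~\ref{lem:swap}. For each $Q$ the cubes
$\sigma_vQ$, $v\in G$, partition $Q^{(m)}$. It follows that for every choice of
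signs $\delta_v=\pm1$,
\[
 \Big\|\sum_{v\in G}\delta_vZ_{\sigma_v}\Big\|_p=\|Z^{(m)}\|_p .
\]
Indeed, at a fixed point $x$ the sum on the left equals
$\sum_Q\pm\e_Q1_{Q^{(m)}}(x)\xi_Q$, and the deterministic signs $\pm$ do not
affect its law. The functions $Z_{\sigma_v}$ belong to $L^p(\Omega\times\R^n;X)$
for a finite probability space $\Omega$, and this space is isometric to
$L^p(\R^n;X)$. Average over the $\delta_v$, and apply \eqref{eq:type} and
Lemma~\ref{lem:swap}.
\end{proof}

\section{The tent spaces $T^{p,2}(H;X)$ and change of aperture}\label{sect:tent}

From now on $\HH=L^2(\R^{n+1}_+,\frac{\ud y\ud t}{t^{n+1}};H)$, where
$\R^{n+1}_+=\R^n\times(0,\infty)$. For $\alpha>0$ let
$\Gamma_\alpha(x)=\{(y,t):|x-y|<\alpha t\}$. For
$F\in L^2_{\rm loc}(\R^{n+1}_+;H)\otimes X$ we put
\[
 N_\alpha(F):=\Big(\int_{\R^n}\|1_{\Gamma_\alpha(x)}F\|_\gamma^p\ud x\Big)^{1/p},
\]
with the convention that $\|u\|_\gamma=\infty$ if $u\notin\HH\otimes X$. The
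\emph{tent space} $T^{p,2}(H;X)$ is the completion of
$C_c(\R^{n+1}_+;H)\otimes X$ under $N_1$.

In each of our arguments the functions take values in $H\otimes X_0$ for one
finite-dimensional subspace $X_0\subseteq X$. On $\HH\otimes X_0$ the
$\gamma$-norm is equivalent to the sum of the $\HH$-norms of the coordinates.
This has two consequences. First, $F\in T^{p,2}(H;X)$ if and only if
$N_1(F)<\infty$. Second, by monotone convergence $N_\alpha(F)$ is the supremum of
$N_\alpha(1_KF)$ over compact $K\subseteq\R^{n+1}_+$, and each of these
seminorms is continuous on $L^2(K;H)\otimes X_0$. We may therefore apply the
triangle inequality for $N_\alpha$ to series and integrals which converge in
$L^2_{\rm loc}$.

\begin{theorem}\label{thm:angle}
Let $\Lambda(r):=(1+|\log r|)\max\{r^{n/\tau},r^{n/q}\}$. For all
$\alpha,\beta>0$,
\[
 N_\alpha(F)\lesssim\Lambda(\alpha/\beta)\,N_\beta(F).
\]
\end{theorem}

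\begin{proof}
We may assume that $F$ has compact support. Here and later, $\bar t$ denotes the
power of $2$ in $[t,2t)$. For $k\in\Z$ and $w\in\R^n$, let $\chi_k^w(x,y,t)$ be
$1$ if $x$ and $y$ lie in the same cube of $w+\D$ of side-length $2^k\bar t$, and
$0$ otherwise. Put
\[
 D_k^w:=\Big(\int_{\R^n}\|\chi_k^w(x,\cdot,\cdot)F\|_\gamma^p\ud x\Big)^{1/p},
 \qquad D_k:=\sup_wD_k^w .
\]
If $\chi_k^w(x,y,t)=1$, then $|x-y|<2^{k+1}\sqrt n\,t$. On the other hand, if
$2^J\ge2^k\bar t$ on the support of $F$, then on this support the average of
$\chi_k^w(x,y,t)$ over $w\in[0,2^J)^n$ equals
$\prod_{i}(1-|x_i-y_i|/(2^k\bar t))_+$. This is at least $2^{-n}$ when
$|x-y|<2^{k-1}t$. By Lemma~\ref{lem:CD} and Minkowski's inequality,
\begin{equation}\label{eq:dyadic}
 2^{-n}N_{2^{k-1}}(F)\le D_k\le N_{2^{k+1}\sqrt n}(F).
\end{equation}

Fix $k$ and $w$. The boxes $W_Q=\{(y,t):y\in Q,\ 2^k\bar t=\ell(Q)\}$, $Q\in w+\D$,
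partition $\R^{n+1}_+$, and
$\chi_{k+m}^w(x,\cdot,\cdot)=\sum_Q1_{Q^{(m)}}(x)1_{W_Q}$ for all $m\ge0$. Let
$g_Q$ be independent copies of the Gaussian vectors of the functions $1_{W_Q}F$.
Since these functions have disjoint supports and the $g_Q$ are symmetric,
\[
 D_{k+m}^w=\Big\|\sum_Q\e_Q1_{Q^{(m)}}g_Q\Big\|_p,\qquad m\ge0 .
\]
Apply Proposition~\ref{prop:main} conditionally on the $g_Q$, and take the
supremum over $w$. The two resulting inequalities say that
$D_l\lesssim\Lambda(2^{l-k})D_k$ for all $k,l\in\Z$. Now use \eqref{eq:dyadic},
with the least $l$ such that $\alpha\le2^{l-1}$ and the greatest $k$ such that
$2^{k+1}\sqrt n\le\beta$.
\end{proof}

\section{Off-diagonal estimates and integral operators}\label{sect:od}

We abbreviate $L^2(H)=L^2(\R^n;H)$ and $F_t=F(\cdot,t)$. In this section
$F\in L^\infty(\R_+;L^2(H))\otimes X$, operators on $L^2(H)$ act on
$L^2(H)\otimes X$ through the first factor, and families of operators are
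strongly measurable. We fix a number
\begin{equation}\label{eq:M}
 M>n(1/\tau-1/q).
\end{equation}

\begin{definition}
For an operator $T$ on $L^2(H)$ and $t>0$, let $\|T\|_{OD_t}$ be the least $C$
such that
\[
 \|1_ET1_{E'}\|\le C\,(1+d(E,E')/t)^{-M}
\]
for all Borel sets $E,E'\subseteq\R^n$, where $d(E,E')$ is their distance.
\end{definition}

\begin{theorem}\label{thm:od}
If $\|T_t\|_{OD_t}\le1$ for all $t>0$ and $G_t=T_tF_t$, then
$N_1(G)\lesssim N_1(F)$.
\end{theorem}

\begin{proof}
Given $(y,t)$, let $Q_j\in\D$ be the cube of side-length $2^j\bar t$ containing
$y$, and $3Q_j$ its concentric triple. The sets $C_0(y,t)=3Q_0$ and
$C_j(y,t)=3Q_j\setminus3Q_{j-1}$, $j\ge1$, partition $\R^n$. Put
\[
 G^j(y,t):=T_t(1_{C_j(y,t)}F_t)(y).
\]
The partition does not change as $(y,t)$ varies in a box
$Q\times(\frac12\ell(Q),\ell(Q)]$, $Q\in\D$. Hence $G=\sum_{j\ge0}G^j$ in
$L^2_{\rm loc}$, by dominated convergence.

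Fix $x$, $t$ and $j$. The ball $B(x,2^jt)$ meets at most $5^n$ dyadic cubes $R$ of
side-length $2^{j-1}\bar t$. For $y$ in such a cube, $C_j(y,t)$ is a fixed subset
of $B(x,c2^jt)$, where $c=5\sqrt n$. If $j\ge1$, its distance from $R$ is at least
$2^{j-1}t$. Therefore
\[
 \|\lb G^j_t,\xi^*\rb\|_{L^2(B(x,2^jt);H)}
 \lesssim2^{-jM}\|\lb F_t,\xi^*\rb\|_{L^2(B(x,c2^jt);H)},\qquad\xi^*\in X^*.
\]
Square this and integrate against $\ud t/t^{n+1}$. Lemma~\ref{lem:CD} then gives
$N_{2^j}(G^j)\lesssim2^{-jM}N_{c2^j}(F)$. We apply Theorem~\ref{thm:angle} once in
each direction:
\begin{align*}
 N_1(G^j)\lesssim\Lambda(2^{-j})N_{2^j}(G^j)
 &\lesssim\Lambda(2^{-j})\,2^{-jM}\Lambda(c2^j)N_1(F)\\
 &\lesssim(1+j)^2\,2^{-j(M-n/\tau+n/q)}N_1(F).
\end{align*}
By \eqref{eq:M}, these bounds are summable.
\end{proof}

For integral operators we measure the off-diagonal decay at the scale $s$ of the
variable of integration, whichever of $s$ and $t$ is larger. Let
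\begin{equation}\label{eq:ab}
 a>n(1/2-1/q),\qquad b>n(1/\tau-1/2),
\end{equation}
and put $\kappa(r):=\min\{r^a,r^{-b}\}$. Note that $a,b>0$.

\begin{corollary}\label{cor:schur}
If $\|T_{t,s}\|_{OD_s}\le\kappa(t/s)$ for all $s,t>0$ and
\[
 G_t=\int_0^\infty T_{t,s}F_s\frac{\ud s}{s},
\]
then $N_1(G)\lesssim N_1(F)$.
\end{corollary}

\begin{proof}
Put $G^\alpha_s:=T_{\alpha s,s}F_s$, so that
$G_t=\int_0^\infty G^\alpha_{t/\alpha}\frac{\ud\alpha}{\alpha}$. This integral
converges absolutely in $L^2$, uniformly in $t$. Theorem~\ref{thm:od} gives
$N_1(G^\alpha)\lesssim\kappa(\alpha)N_1(F)$. By the substitution $t=\alpha s$, the
$N_1$-norm of $t\mapsto G^\alpha_{t/\alpha}$ equals
$\alpha^{-n/2}N_\alpha(G^\alpha)$. Hence, by Theorem~\ref{thm:angle},
\[
 N_1(G)\le\int_0^\infty\alpha^{-n/2}N_\alpha(G^\alpha)\frac{\ud\alpha}{\alpha}
 \lesssim N_1(F)\int_0^\infty\alpha^{-n/2}\Lambda(\alpha)\kappa(\alpha)
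 \frac{\ud\alpha}{\alpha}.
\]
The last integral is finite by \eqref{eq:ab}.
\end{proof}

\section{Bisectorial operators and Calder\'on's formula}\label{sect:calculus}

For $0<\theta<\pi/2$, let $S_\theta^\pm=\{z\ne0:|\arg(\pm z)|<\theta\}$ and
$S_\theta=S_\theta^+\cup S_\theta^-$. For $a,b>0$, the class $\Psi_a^b$ consists of
the holomorphic functions on $S_\theta$ with
$|\psi(z)|\lesssim\min\{|z|^a,|z|^{-b}\}$, and $\Psi$ is the union of these
classes. A function is \emph{non-degenerate} if it vanishes identically on
neither $S_\theta^+$ nor $S_\theta^-$.

Let $A$ be \emph{bisectorial} of angle $\omega<\theta$ in $L^2(H)$. This means that
$A$ is closed and densely defined, that its spectrum lies in
$\overline{S_\omega}$, and that $\|(z-A)^{-1}\|\le C_\nu/|z|$ for non-zero
$z\notin S_\nu$ whenever $\nu>\omega$. We use the elementary properties of the
holomorphic functional calculus (see \cite{Haase} and \cite[Chapter 3]{AE}): the
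formula
\begin{equation}\label{eq:cauchy}
 h(A)=\frac1{2\pi i}\int_{\partial S_\nu}h(z)(z-A)^{-1}\ud z,\qquad h\in\Psi,
\end{equation}
does not depend on $\nu\in(\omega,\theta)$ and defines an algebra homomorphism.
If $\|h(A)\|\lesssim\|h\|_\infty$, then $A$ is said to have an
$H^\infty(S_\theta)$-calculus. In that case the homomorphism extends to one from
$H^\infty(S_\theta)$ into the bounded operators on $\cran$, the closure of the
range of $A$. The next lemma is classical.

\begin{lemma}\label{lem:calderon}
Let $\eta\in\Psi$ be non-degenerate and let $L\ge1$ be an integer. There is
$\widetilde\eta\in\Psi_L^L$ with
$\int_0^\infty\widetilde\eta(sz)\eta(sz)\frac{\ud s}{s}=1$ on $S_\theta$. For every
$h\in\Psi$ we then have, with convergence in operator norm,
\begin{equation}\label{eq:calderon}
 h(A)=\int_0^\infty h(A)\widetilde\eta(sA)\eta(sA)\frac{\ud s}{s}.
\end{equation}
\end{lemma}

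\begin{proof}
On $S_\theta^\pm$ take
$\widetilde\eta(z)=c_\pm z^{2L}(1+z^2)^{-2L}\overline{\eta(\bar z)}$. By
non-degeneracy, $c_\pm>0$ can be chosen to make the integral equal to $1$ at
$z=\pm1$. It is then $1$ for all real $z\ne0$ by scaling, and on $S_\theta$ by
analytic continuation. Identity \eqref{eq:calderon} follows from
\eqref{eq:cauchy}, applied to $h(z)\widetilde\eta(sz)\eta(sz)$, and Fubini's
theorem.
\end{proof}

\section{Hardy spaces associated with bisectorial operators}\label{sect:hardy}

In addition to Assumption~\ref{as:space}, we now make the following one.

\begin{assumption}\label{as:operator}
The operator $A$ is bisectorial of angle $\omega<\theta<\pi/2$ in $L^2(H)$ and has
an $H^\infty(S_\theta)$-calculus there. For some $M$ as in \eqref{eq:M}, we have
$\|(I+\zeta A)^{-1}\|_{OD_{|\zeta|}}\lesssim1$ for all non-zero
$\zeta\notin S_\theta$.
\end{assumption}

\begin{definition}
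For non-degenerate $\psi\in\Psi$, let $(\QQ_\psi f)_t:=\psi(tA)f$. The
\emph{Hardy space} $H^p_{A,\psi}(H;X)$ is the completion of
\begin{equation}\label{eq:prehardy}
 \{f\in\cran\otimes X:\ N_1(\QQ_\psi f)<\infty\}
\end{equation}
under the norm $N_1(\QQ_\psi f)$. We call $\psi$ \emph{admissible} if, moreover,
$\psi\in\Psi_a^b$ for some $a,b$ as in \eqref{eq:ab}.
\end{definition}

To see that this is a norm, suppose that $\QQ_\psi f=0$. Then \eqref{eq:calderon}
with $h(z)=z(1+iz)^{-2}$ gives $A(I+iA)^{-2}f=0$, whence $Af=0$. The kernel of a
bisectorial operator meets $\cran$ only in $0$, so $f=0$.

We write $\rho(z):=\min\{|z|,|z|^{-1}\}$.

\begin{lemma}\label{lem:od}
If $s>0$ and $h\in\Psi$ satisfies $|h(z)|\le\rho(sz)^{M+1}$, then
$\|h(A)\|_{OD_s}\lesssim1$.
\end{lemma}

\begin{proof}
Let $d=d(E,E')$. By \eqref{eq:cauchy},
\[
 \|1_Eh(A)1_{E'}\|\le\int_{\partial S_\nu}\rho(sz)^{M+1}
 \|1_E(I-z^{-1}A)^{-1}1_{E'}\|\frac{|\mathrm{d}z|}{|z|}
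\]
for $\omega<\nu<\theta$, and hence for $\nu=\theta$ by dominated convergence. On
$\partial S_\theta$ the norm under the integral is at most a constant times
$(1+d|z|)^{-M}\le\rho(sz)^{-M}(1+d/s)^{-M}$. What remains is
$\int_{\partial S_\theta}\rho(sz)|\mathrm{d}z|/|z|$, which is finite and
independent of $s$.
\end{proof}

\begin{theorem}\label{thm:hardy}
Let $\psi$ be admissible and let $\eta\in\Psi$ be non-degenerate. Then
\begin{equation}\label{eq:main}
 N_1(\QQ_\psi\phi(A)f)\lesssim\|\phi\|_\infty N_1(\QQ_\eta f)
\end{equation}
for all $\phi\in H^\infty(S_\theta)$ and $f\in\cran\otimes X$. Consequently:
\begin{enumerate}
\item[\rm(i)] all admissible $\psi$ define the same space
$H^p_A(H;X):=H^p_{A,\psi}(H;X)$, with equivalent norms;
\item[\rm(ii)] $A$ has an $H^\infty(S_\theta)$-calculus on $H^p_A(H;X)$, that is,
each $\phi(A)$ extends to an operator on this space of norm at most
$C\|\phi\|_\infty$.
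\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi\in\Psi_a^b$ with $a,b$ as in \eqref{eq:ab}, and take $\widetilde\eta$ from
Lemma~\ref{lem:calderon} with $L\ge M+1+a+b$. By \eqref{eq:calderon},
\[
 \psi(tA)\phi(A)f=\int_0^\infty h_{t,s}(A)\,\eta(sA)f\frac{\ud s}{s},
 \qquad h_{t,s}(z):=\psi(tz)\phi(z)\widetilde\eta(sz).
\]
Since $|\psi(tz)|\lesssim\kappa(t|z|)\le\kappa(t/s)\rho(sz)^{-a-b}$, we have
\[
 |h_{t,s}(z)|\lesssim\|\phi\|_\infty\,\kappa(t/s)\,\rho(sz)^{M+1}.
\]
Lemma~\ref{lem:od} gives $\|h_{t,s}(A)\|_{OD_s}\lesssim\|\phi\|_\infty\kappa(t/s)$.
The operators $\eta(sA)$ are uniformly bounded by \eqref{eq:cauchy}, so
Corollary~\ref{cor:schur} applies to $F=\QQ_\eta f$ and yields \eqref{eq:main}.

If $\eta$ is admissible too, take $\phi=1$ and use \eqref{eq:main} in both
directions. The two spaces \eqref{eq:prehardy} then coincide and have equivalent
norms, which is (i). Taking $\eta=\psi$ gives (ii).
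\end{proof}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:hardy} contains \cite[Theorem 7.10]{HNP}. The standing hypothesis
there is $M>n\min\{1/\tau,1-1/q\}$, which implies \eqref{eq:M}. The auxiliary
functions have to satisfy one of the conditions $(a)$, $(c)$, $(d)$ of
\cite[Proposition 7.5]{HNP}. Under $(a)$ or $(c)$ they lie in $\Psi_a^b$ with
$a>n/2$ and $b>n(1/\tau-1/2)$, and under $(d)$ with $a>n(1/2-1/q)$ and $b>n/2$. In
each case they are admissible.
\end{remark}

\section{The Hardy space associated with the Laplacian}\label{sect:laplace}

We finish with the conical Littlewood--Paley inequality
\cite[Theorem 8.2]{HNP}, which was originally derived from a $T(1)$ theorem for
Hilbert space valued kernels. Here we average martingale differences over
translations and divide by the resulting symbol, as is done for conditional
expectations in \cite[Section 5]{Hyt}. Two more standard facts are needed
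\cite[Chapters 4 and 7]{HNVW}: if $X$ is UMD, then so is $X^*$; and $X$ has finite
cotype, so that $\E\|\sum\gamma_k\xi_k\|^p\lesssim\E\|\sum\e_k\xi_k\|^p$.

In this section $H=\CC$, and $(\QQ_\psi f)_t=\psi(t\sqrt{-\Delta})f$ is given by
the Fourier multiplier $\psi(t|u|)$, where
$\widehat f(u)=\int e^{-iu\cdot x}f(x)\ud x$.

\begin{theorem}\label{thm:laplace}
If $\psi$ is admissible, then $N_1(\QQ_\psi f)\eqsim\|f\|_p$ for all
$f\in L^2(\R^n)\otimes X$. Thus the associated Hardy space is $L^p(\R^n;X)$.
\end{theorem}

\begin{proof}
Let $\|f\|_p<\infty$. Let $E_k^w$ be the conditional expectation with respect to
$w+\D_k$, let $d_k^w=E_k^wf-E_{k+1}^wf$, and let $U_k^w$ be the union of the
concentric cubes $\frac12Q$, $Q\in w+\D_k$. For $\bar s=2^k$ put
$F_s^w:=1_{U_k^w}d_k^w$. If $y\in U_k^w$ and $|x-y|<s/4$, then $x$ and $y$ lie in
the same cube of $w+\D_k$, so that $F^w(y,s)=d_k^w(x)$. By Lemma~\ref{lem:CD} and
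the UMD property,
\begin{equation}\label{eq:mart}
 N_{1/4}(F^w)\lesssim\sup_J\Big\|\sum_{|k|\le J}\gamma_kd_k^w\Big\|_p
 \lesssim\|f\|_p .
\end{equation}

Let $F_s$ be the average of $F_s^w$ over $w\in[0,2^J)^n$, which is the same for all
$J>k$. On compact subsets of $\R^{n+1}_+$ one $J$ serves for all $s$, so
\eqref{eq:mart} and Theorem~\ref{thm:angle} give $N_1(F)\lesssim\|f\|_p$. To
compute $F$, let $P=[-\frac12,\frac12]^n$ and let $\lambda$ be the uniform
probability measure on the vertices of $P$. The average of $1_{U_0^w}E_0^wf$ is
$1_{P/2}*1_P*f$, and that of $1_{U_0^w}E_1^wf$ is
$(\lambda*1_{P/2})*(\lambda*1_P)*f$. By scaling,
$\widehat{F_s}(u)=\mu(\bar su)\widehat f(u)$, where
\[
 \mu(u)=2^{-n}\Big(1-\prod_{i=1}^n\cos^2\frac{u_i}2\Big)
 \prod_{i=1}^n\sinc\frac{u_i}4\,\sinc\frac{u_i}2,
 \qquad\sinc r=\frac{\sin r}{r}.
\]
This function is smooth, and it is positive for $0<|u|<2\pi$.

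Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(s)\frac{\ud s}{s}=1$, and let
$T_{t,s}$ be the Fourier multiplier with symbol
$\psi(t|u|)\chi(s|u|)/\mu(\bar su)$. Then
$(\QQ_\psi f)_t=\int_0^\infty T_{t,s}F_s\frac{\ud s}{s}$. As a function of $su$, the
symbol is supported in $1\le|su|\le2$, where $1\le|\bar su|\le4$. By Cauchy's
estimates for $\psi$, its derivatives of each order with respect to $su$ are
$O(\kappa(t/s))$. Hence the kernel of $T_{t,s}$ is at most a constant times
$\kappa(t/s)s^{-n}(1+|x|/s)^{-n-M}$, and Young's inequality gives
$\|T_{t,s}\|_{OD_s}\lesssim\kappa(t/s)$. By Corollary~\ref{cor:schur},
$N_1(\QQ_\psi f)\lesssim\|f\|_p$.

For the converse, let $f\in L^2\otimes X$ be arbitrary, let
$g\in(L^2\cap L^{p'})\otimes X^*$, and take $\widetilde\psi$ from
Lemma~\ref{lem:calderon} with $L>n/2$. By the theorems of Plancherel and Fubini,
\[
 \int_{\R^n}\lb f,g\rb\ud x=\frac1{|B(0,1)|}\int_{\R^n}\iint_{\Gamma_1(x)}
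 \lb\QQ_\psi f,\QQ_{\widetilde\psi}g\rb\frac{\ud y\ud t}{t^{n+1}}\ud x .
\]
Expand the two functions on $\Gamma_1(x)$ as $\sum h_j\otimes\xi_j$ and
$\sum\bar h_j\otimes\xi_j^*$, with one orthonormal system $(h_j)$. The inner
integral is then $\E\lb\sum\gamma_j\xi_j,\sum\bar\gamma_j\xi_j^*\rb$. Use H\"older's
inequality, and then the first part of the proof for $X^*$ and $p'$ with the
trivial type $1$ and cotype $\infty$. We obtain
$|\int\lb f,g\rb\ud x|\lesssim N_1(\QQ_\psi f)\|g\|_{p'}$, and the supremum over
$g$ gives $\|f\|_p\lesssim N_1(\QQ_\psi f)$. The last assertion holds because
$(L^2\cap L^p)\otimes X$ is dense in $L^p(\R^n;X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus}
P.~Auscher, \emph{Change of angle in tent spaces},
C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 297--301; arXiv:1101.3967.

\bibitem{AE}
P.~Auscher and M.~Egert, \emph{Boundary value problems and Hardy spaces for
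elliptic systems with block structure}, Progress in Mathematics 346,
Birkh\"auser, 2023.

\bibitem{AHLR}
P.~Auscher, H.~Hou, E.~Lorist and A.~Ros\'en, \emph{Form domination and tent space
estimates for operators on the half-space}, preprint, 2026; arXiv:2609.29712.

\bibitem{AMR}
P.~Auscher, A.~McIntosh and E.~Russ, \emph{Hardy spaces of differential forms on
Riemannian manifolds}, J. Geom. Anal. \textbf{18} (2008), 192--248.

\bibitem{Bou}
J.~Bourgain, \emph{Vector-valued singular integrals and the $H^1$-BMO duality},
in: Probability theory and harmonic analysis (Cleveland, Ohio, 1983), Dekker,
1986, 1--19.

\bibitem{CMS}
R.~R. Coifman, Y.~Meyer and E.~M. Stein, \emph{Some new function spaces and their
applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem{Fig}
T.~Figiel, \emph{On equivalence of some bases to the Haar system in spaces of
vector-valued functions}, Bull. Polish Acad. Sci. Math. \textbf{36} (1988),
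119--131.

\bibitem{Haase}
M.~Haase, \emph{The functional calculus for sectorial operators}, Operator Theory:
Advances and Applications 169, Birkh\"auser, 2006.

\bibitem{Hyt}
T.~Hyt\"onen, \emph{Foundations of vector-valued singular integrals
revisited---with random dyadic cubes}, arXiv:1110.5826.

\bibitem{HMP}
T.~Hyt\"onen, A.~McIntosh and P.~Portal, \emph{Kato's square root problem in Banach
spaces}, J. Funct. Anal. \textbf{254} (2008), 675--726.

\bibitem{HNP}
T.~Hyt\"onen, J.~van Neerven and P.~Portal, \emph{Conical square function estimates
in UMD Banach spaces and applications to $H^\infty$-functional calculi},
J. Anal. Math. \textbf{106} (2008), 317--351; arXiv:0709.1350.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach
spaces}, Vols. I and II, Springer, 2016 and 2017.

\bibitem{Kem}
M.~Kemppainen, \emph{On vector-valued tent spaces and Hardy spaces associated with
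non-negative self-adjoint operators}, arXiv:1402.2886.

\end{thebibliography}

\end{document}
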